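# Screening of quenched disorder in cubic spin models with many components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the randomly dilute $M$-component cubic model for $M\to\infty$, with positive isotropic coupling and nonnegative cubic coupling. No expansion is made in the disorder or in the anisotropy. We prove a sum rule, valid in each sample at every volume and temperature, that bounds the sensitivity of the susceptibility to the impurities together with one nonnegative term for each length scale. It gives rigorous bounds on sample-to-sample fluctuations and on the renormalized couplings. Combined with ordinary scaling at a fixed point, it excludes random fixed points at any disorder strength.

## I. Introduction and main results

Impurities can change the universality class of a magnet. The Harris criterion [1] decides whether weak disorder does so, but it does not say whether stronger disorder leads to a different fixed point (FP). We consider this question for magnets with cubic anisotropy, described by

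$$
{\cal H}=\frac12\sum_{\langle xy\rangle}(\vec\phi_x-\vec\phi_y)^2+\sum_x\Big[\frac12(r+\psi_x)\vec\phi_x^{\,2}+\frac{v}{4!}(\vec\phi_x^{\,2})^2+\frac{w}{4!}\sum_{a=1}^M\phi_{a,x}^4\Big]. \tag{1.1}
$$

The lattice is periodic, with $V=L^d$ sites. The $\psi_x$ are independent centered Gaussian variables of variance $\Delta$. In the replica formulation they generate a third quartic coupling, $u=-3\Delta$.

Calabrese, Pelissetto, and Vicari [2] computed the three-dimensional renormalization-group (RG) functions of this model to six loops, extending the study of the case $w=0$ in Ref. [3]. They found no stable random FP in the physical region $u<0$. Their search was confined to renormalized couplings $\bar u\gtrsim-1$, where the resummation is stable; for comparison, the random Ising (RIM) FP lies at $\bar u\approx-0.63$. The series are also not expected to be Borel summable. We know of no later work that controls this flow at strong disorder.

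Here we do so in the limit $M\to\infty$, taken at fixed $Mv>0$, $w\ge0$, and $\Delta$. The disorder strength is measured by

$$
\kappa=\frac{|u|}{Mv},
$$

and is arbitrary. Let $\chi$ be the susceptibility of a sample. We prove the following statements for every $d$, $L$, and $r$.

**(A)** The function $\ln\chi$ of the disorder has a Lipschitz constant that depends only on $Mv$. Consequently

$$
{\rm Var}\,\ln\chi\le\frac{\kappa}{2}. \tag{1.2}
$$

This follows from a stronger statement, the sum rule (4.2).

**(B)** The renormalized ratio of the disorder to the isotropic coupling never exceeds the bare ratio. In the normalization of Ref. [2],

$$
|\bar u|\le 8\kappa\,\bar v. \tag{1.3}
$$

**(C)** The specific heat per site and per component is at most $3/(Mv)$. There is therefore no latent heat.

We then add one assumption, the power-law scaling (5.2) expected at a FP, and derive our main conclusion.

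**(D)** No random FP, stable or unstable, can be reached from $v>0$, $w\ge0$, whatever the disorder strength. In three dimensions the transition is in the pure cubic class for $w>0$ and in the pure O($M$) class for $w=0$.

Statements (A)–(C) and the sum rule are rigorous. Statement (D) is a scaling derivation and is not a theorem. We do not reach the values $M=2,3$, for which the six-loop analysis remains the best evidence. We also do not treat $v<0$, where Cardy [4] found a coupled random FP in $2+\epsilon$ dimensions.

Several ingredients are known. The pure cubic model at large $M$ is a constrained Ising model [5,6], whose specific heat is kept finite by Fisher's mechanism [7]. Self-consistent equations for disordered large-$N$ vector models were studied by Hastings [8]. The screening of a random mass by the auxiliary field was found, perturbatively in the disorder, for quantum O($N$) models [9]. Relating fluctuations to the response to local changes of the disorder goes back to Chayes et al. [10] and is the basis of the theory of disorder chaos [11]. What we add is a nonperturbative form of the screening, valid when each component is itself interacting, and its resolution into length scales.

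Section II collects what is needed about the RG flow. Section III describes the large-$M$ limit, Sec. IV proves (A)–(C), and Sec. V derives (D). The Appendix justifies the large-$M$ formulas.

## II. General considerations on the RG flow

For $u=0$ there are four FPs: Gaussian, decoupled Ising, O($M$), and cubic. In three dimensions and at large $M$ the cubic one is stable, and its exponents are Fisher-renormalized Ising exponents [5,6]. With the data of Ref. [12],

$$
\nu=\frac{\nu_I}{1-\alpha_I}\approx0.7079,\qquad \eta=\eta_I\approx0.0363,\qquad \frac{\alpha}{\nu}\approx-0.175 . \tag{2.1}
$$

The RIM FP lies in the plane $v=0$.

Let $m_a=\sum_x\phi_{a,x}$ and $\chi=\langle m_1^2\rangle_M/V$, where $\langle\cdot\rangle_M$ is the thermal average for (1.1). A semicolon denotes a connected correlation and an overline the disorder average. Define

$$
R=\frac{\overline{\chi^2}}{\overline\chi^{\,2}}-1,\qquad G=-\frac{M\,\overline{\langle m_1^2;m_2^2\rangle_M}}{V^2\,\overline\chi^{\,2}} . \tag{2.2}
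$$

These are the zero-momentum four-point functions that define $\bar u$ and $\bar v$. At lowest order $R=|u|\chi^2/3V$ and $G=Mv\chi^2/3V$. Reference [2] normalizes the couplings so that $u\propto9\bar u/8$ and $v\propto9\bar v/(M+8)$, with a common factor. For $M\to\infty$ and $L$ much larger than the correlation length, we thus have

$$
\frac RG=\frac{|\bar u|}{8\bar v}. \tag{2.3}
$$

At criticality $R$ and $G$ tend to universal constants $R^*$ and $G^*$. A random FP is one with $R^*>0$ [13].

The one-loop terms of Ref. [2] give

$$
\frac{\beta_u}{\bar u}-\frac{\beta_v}{\bar v}=\frac{M-4}{M+8}\,\bar v-\frac12\,\bar u+\dots \tag{2.4}
$$

For $M\ge4$ and $\bar u<0<\bar v$, the ratio $|\bar u|/\bar v$ therefore decreases toward the infrared. Equation (1.3) is a nonperturbative counterpart of this fact. Some condition on $M$ is unavoidable in an argument valid for all $d$, because near four dimensions the mixed FP has $\bar u<0<\bar v$ when $1<M<4$.

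## III. The large-$M$ limit

Set $g=Mv/3$, so that $\kappa=\Delta/g$. For a one-component field let $E_x=\phi_x^2/2$ and

$$
H_\mu(\phi)=\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_x\Big[\mu_xE_x+\frac{w}{4!}\phi_x^4\Big].
$$

We write $Z(\mu)$ for its partition function and $\langle\cdot\rangle$ for its thermal average. The masses $\mu_x$ are arbitrary if $w>0$. If $w=0$ they are restricted to the convex set where the quadratic form is positive.

The function $\ln Z$ is convex, with gradient $-e$ and positive definite Hessian $K$:

$$
e_x=\langle E_x\rangle,\qquad K_{xy}=\langle E_x;E_y\rangle .
$$

Hence, with $|\cdot|$ the Euclidean norm over sites,

$$
\Phi(\mu)=-\ln Z(\mu)-\frac1{2g}|\mu-r-\psi|^2
$$

is strictly concave. It tends to $-\infty$ at infinity and, for $w=0$, at the boundary of its domain. Its unique maximum is the solution of

$$
\mu_x=r+\psi_x+g\,e_x(\mu). \tag{3.1}
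$$

By the implicit function theorem, $\mu$ is a smooth function of $\psi$, with

$$
\frac{\partial\mu}{\partial\psi}=\Lambda\equiv(1+gK)^{-1}. \tag{3.2}
$$

From now on $\mu$ is this solution.

Let $f$ and $h$ be one-component observables with finite fourth moments. Write $f_a=f(\phi_a)$ and $A^f_x=\langle f;E_x\rangle$. The Appendix shows that, for each $L$ and each sample,

$$
-\frac1M\ln Z_M\to\Phi(\mu),\qquad \langle f_1\rangle_M\to\langle f\rangle,\qquad M\langle h_1;f_2\rangle_M\to-g\,A^h\cdot\Lambda A^f , \tag{3.3}
$$

where $Z_M$ is the partition function of (1.1). These limits define the $M=\infty$ model. Disorder averages and the limit $L\to\infty$ are taken afterwards.

For $w>0$ this model is not solvable: it is an interacting Ising ferromagnet in the correlated random mass $\mu$. We will use only one property of such a ferromagnet, the Lebowitz inequality [14]. It states that the connected four-point function is nonpositive in zero field, for arbitrary masses. For $m=\sum_x\phi_x$ it gives

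$$
\langle m^4\rangle\le3\langle m^2\rangle^2. \tag{3.4}
$$

## IV. Exact bounds at any disorder strength

### A. A sum rule over length scales

Fix a sample and take $f=m^2/\langle m^2\rangle$, treating the denominator as a constant. By (3.4), $\langle f;f\rangle\le2$. The vector $A\equiv A^f$ equals $-\nabla_\mu\ln\chi$. By (3.2), the response to the disorder is

$$
B\equiv-\nabla_\psi\ln\chi=\Lambda A .
$$

Let $L=2^n$. Partition the lattice into cubes of side $2^k$, and let $\langle\cdot\rangle_k$ be the thermal average conditioned on the sums of $\phi$ over these cubes, i.e., on the block spins of level $k$. Each level determines the next. Level $0$ is the whole configuration and level $n$ is $m$.

With $D=\sum_xB_xE_x$, define for $0\le k<n$

$$
J_k=g^2\Big\langle\big(\langle D\rangle_k-\langle D\rangle_{k+1}\big)^2\Big\rangle\ \ge0 . \tag{4.1}
$$

The sum rule states that, in every sample,

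$$
\boxed{\;g\,|\nabla_\psi\ln\chi|^2+\sum_{k=0}^{n-1}J_k\le\frac12\;} \tag{4.2}
$$

To prove it, multiply $A=(1+gK)B$ by $B$. Since $B\cdot A=\langle f;D\rangle$ and $B\cdot KB=\langle D;D\rangle$, we obtain

$$
\langle f;D\rangle=|B|^2+g\langle D;D\rangle . \tag{4.3}
$$

The differences $\langle D\rangle_k-\langle D\rangle_{k+1}$ are orthogonal to each other and to all functions of $m$. Denoting by $\tau^2$ the thermal variance of $\langle D\rangle_n$, we have

$$
g^2\langle D;D\rangle=\sum_{k<n}J_k+g^2\tau^2 .
$$

Because $f$ depends only on $m$, the Cauchy–Schwarz inequality gives

$$
\langle f;D\rangle=\big\langle f;\langle D\rangle_n\big\rangle\le\sqrt2\,\tau .
$$

Inserting both relations in (4.3),

$$
g|B|^2+\sum_{k<n}J_k\le\sqrt2\,g\tau-(g\tau)^2\le\frac12 ,
$$

which is (4.2).

If $L$ is not a power of two, the same proof with only the first and last levels gives $g|B|^2\le1/2$. The constant cannot be improved. For a single site with $w=0$ one finds $B=\chi/(1+g\chi^2/2)$, and equality holds at $g\chi^2=2$.

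The $J_k$ have a direct meaning. Call $h$ an *increment of level $k$* if it is a function of the level-$k$ block spins with $\langle h\rangle_{k+1}=0$. Equation (3.3) gives

$$
c(h)\equiv\lim_{M\to\infty}M\langle h_1;f_2\rangle_M=-g\langle h;D\rangle . \tag{4.4}
$$

The last expression extends to all square-integrable increments. By Parseval's identity,

$$
J_k=\sum_ic(h_i)^2 \tag{4.5}
$$

for any orthonormal basis $\{h_i\}$ of them. Thus $J_k$ measures the correlation between fluctuations of one component at scale $2^k$ and the total magnetization of another. It is a dimensionless observable that makes no reference to the bare couplings.

### B. Sample-to-sample fluctuations

We use two standard inequalities for independent Gaussian variables of variance $\Delta$ [15]. For a smooth function $F$,

$$
{\rm Var}\,F\le\Delta\,\overline{|\nabla F|^2}. \tag{4.6}
$$

If moreover $|\nabla F|\le\lambda$ everywhere, then for all real $q$

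$$
\overline{e^{q(F-\overline F)}}\le e^{q^2\lambda^2\Delta/2}.
$$

By (4.2), both apply to $F=\ln\chi$, with $\lambda^2=1/2g$. The first gives (1.2), and the second gives

$$
\overline{\chi^q}\le\exp\Big(q\,\overline{\ln\chi}+\frac{q^2\kappa}{4}\Big). \tag{4.7}
$$

In particular $R\le e^\kappa-1$, and the average susceptibility exceeds the typical one by at most a factor $e^{\kappa/4}$. The distribution of $\ln\chi$ cannot broaden without limit under renormalization. This proves (A).

### C. Renormalized couplings

Since $\nabla_\psi\chi=-\chi B$, Eq. (4.6) gives

$$
R\le\Delta\,\frac{\overline{\chi^2|B|^2}}{\overline\chi^{\,2}} .
$$

On the other hand, Eq. (3.3) gives

$$
G=g\,\frac{\overline{\chi^2\,A\cdot B}}{\overline\chi^{\,2}} . \tag{4.8}
$$

Equation (4.3) shows that $A\cdot B\ge|B|^2$. Therefore

$$
R\le\kappa\,G \tag{4.9}
$$

at every $L$ and $r$. Together with (2.3), this proves (B).

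### D. Specific heat

Let ${\cal F}(r)=\Phi(\mu)/V$ be the free energy per site and per component. Stationarity of $\Phi$ gives ${\cal F}'=V^{-1}\sum_xe_x$. Using (3.2),

$$
-{\cal F}''=\frac1V\sum_{xy}\big[K(1+gK)^{-1}\big]_{xy}\le\frac1g ,
$$

because the eigenvalues of the matrix lie between $0$ and $1/g$. Every thermodynamic limit of ${\cal F}$, or of its disorder average, thus has a Lipschitz derivative. This proves (C).

## V. The RG flow for $v>0$

### A. Scaling at a fixed point

Suppose that a critical trajectory starting at $v>0$, $w\ge0$ ends at a FP with $R^*>0$. By (4.9), $G^*\ge R^*/\kappa>0$. Random FPs at which the components decouple are thus already excluded, and we need only consider coupled ones.

For a one-component observable $h$, let $Y^h=M^{-1/2}\sum_a(h_a-\langle h\rangle)$ be the corresponding cubic-invariant fluctuation. Take $h$ even, of unit variance, and localized in a region of size $\ell\ll L$. The averaged square of the covariance of $Y^h$ and $Y^f$ is a two-replica correlation function. At a FP the operator product expansion gives

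$$
\overline{\langle Y^h;Y^f\rangle^2}\simeq a_h\Big(\frac{\ell}{L}\Big)^{X_2}. \tag{5.1}
$$

Here $X_2$ is the lowest dimension of a product of energy-like operators from two different replicas. It is the exponent of the second moment of the energy correlation function [16], and it equals $2(d-1/\nu)$ at a pure FP.

Equation (5.1) governs both kinds of term in the sum rule.

- For $h=E_x$ the covariance is $B_x$, by (A.2). Summing over sites gives $\overline{|B|^2}\sim L^{d-X_2}$.
- For an increment of level $k$ we have $\langle h;f\rangle=0$, so the covariance is $c(h)$, again by (A.2). Locality of the block-spin transformation provides of order $(L/2^k)^d$ nearly orthogonal localized increments. Equation (4.5) then gives $\overline{J_k}\gtrsim(L/2^k)^{d-X_2}$.

The second estimate requires $a_h\ne0$ for some increment. No symmetry forces these amplitudes to vanish. Moreover, $c(h)$ is the linear response of $\langle h\rangle$ to the mass shift $\delta\mu=gB$. This shift is not a redundant perturbation, since it changes $\ln\chi$ by $-gA\cdot B$, which by (4.8) is of order $G^*$. By scale invariance it then affects the block spins at every scale.

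Our assumption can now be stated precisely. At a FP with $G^*>0$ there are an exponent $y=d-X_2$ and positive constants $C_1$, $C_2$, $\ell_0$, independent of $L$, such that

$$
\overline{|B|^2}\le C_1L^{y},\qquad \overline{J_k}\ge C_2\Big(\frac{L}{2^k}\Big)^{y}\quad\text{for }\ \ell_0\le2^k\le L/\ell_0 . \tag{5.2}
$$

Nothing is assumed about the sign of $y$, or about the location or stability of the FP. Since only bounds up to constants are required, limit cycles are covered as well.

### B. Absence of random fixed points

Average the sum rule (4.2) over the disorder. If $y\ge0$, Eq. (5.2) shows that $n-O(1)$ of its terms are each at least $C_2$. The left-hand side would then grow at least as $\ln L$, whereas it is bounded by $1/2$. Hence

$$
y<0,\qquad\text{i.e.,}\qquad X_2>d . \tag{5.3}
$$

The sum over scales is essential for the strict inequality. The first term of (4.2) alone would allow the marginal case $X_2=d$, in which the disorder could survive at large distances.

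Equations (4.6), (5.2), and (5.3) now give

$$
{\rm Var}\,\ln\chi\le\Delta\,C_1L^{y}\longrightarrow0 . \tag{5.4}
$$

By (4.7), all moments of $\chi/\exp(\overline{\ln\chi})$ are bounded uniformly in $L$. Equation (5.4) therefore implies $R\to0$, which contradicts $R^*>0$. No random FP can be reached, for any value of $\kappa$.

### C. Critical behavior in three dimensions

A critical trajectory can thus end only at one of the four pure FPs. At the Gaussian and decoupled Ising FPs one has $\alpha>0$, so $\overline{|B|^2}\sim L^{\alpha/\nu}$ would diverge, in violation of (4.2). The O($M$) FP is unstable against $w$ and attracts only the plane $w=0$. For $w>0$ only the cubic FP remains, which completes the derivation of (D).

The exponents for $w>0$ are therefore those of (2.1) at any disorder strength. The fluctuations decay as $R\sim L^{-0.175}$. This agrees with (5.3) and with the six-loop estimate $\omega_u=0.179(16)$ for $M=\infty$ [2].

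Three further consequences follow if one also uses the usual continuity of the RG flow in its parameters.

(i) The cubic FP is stable, so a trajectory that reaches it for $M=\infty$ also does so for $M$ larger than some $M_0(\kappa,Mv,w)$. We have no estimate of $M_0$.

(ii) Fix any disorder strength, take $M$ large, and let $w\to0^-$. The trajectory passes arbitrarily close to the O($M$) FP and leaves it along the runaway trajectory of the pure model, with arbitrarily small $\bar u$. Weak disorder does not round a first-order transition in three dimensions [17]. The absence of softening for $w<0$, expected in Ref. [2] at low impurity concentration, should thus hold at any disorder strength when the anisotropy is weak enough.

(iii) By (1.3), the RIM FP attracts no trajectory with $v>0$. Its eigenvalue $\omega_v$ is independent of $M$ [2], so $\omega_v\le0$ for every $M\ge2$. This is consistent with the six-loop value $-0.04(5)$.

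## Appendix: Derivation of the large-$M$ formulas

Let $\mu$ solve (3.1), and set

$$
X_x=Y^{E_x}=M^{-1/2}\sum_a\big(\tfrac12\phi_{a,x}^2-e_x\big).
$$

Completing the square in (1.1) and using (3.1), we obtain the identity

$$
{\cal H}=\sum_aH_\mu(\phi_a)+\frac g2|X|^2-\frac{gM}{2}|e|^2 . \tag{A.1}
$$

The Gibbs measure is therefore the product of $M$ identical one-component measures, reweighted by $\exp(-g|X|^2/2)\le1$.

Under the product measure, the central limit theorem shows that $(X,Y^f,Y^h)$ converges to a centered Gaussian vector. Its covariances are those of $(E,f,h)$. The mean of the weight thus tends to $\det(1+gK)^{-1/2}>0$. Since $g|e|^2/2=|\mu-r-\psi|^2/2g$, the first limit in (3.3) follows.

The normalized weight is bounded uniformly in $M$. By symmetry among the components, $\langle f_1\rangle_M=\langle M^{-1}\sum_af_a\rangle_M$. The law of large numbers then gives the second limit in (3.3). In the same way, $\langle h_1;f_1\rangle_M\to\langle h;f\rangle$.

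The fourth moments of $(X,Y^f,Y^h)$ are bounded uniformly in $M$. Their reweighted first and second moments therefore converge to those of the reweighted Gaussian vector.

Before reweighting, the Gaussian variable $Y^f$ equals $A^f\cdot K^{-1}X$ plus a variable independent of $X$, and likewise for $Y^h$. The weight changes only the covariance of $X$, from $K$ to $K\Lambda$. Using $K-K\Lambda=gK\Lambda K$, we find

$$
\langle X;Y^f\rangle_M\to\Lambda A^f,\qquad \langle Y^h;Y^f\rangle_M\to\langle h;f\rangle-g\,A^h\cdot\Lambda A^f . \tag{A.2}
$$

Finally, symmetry among the components gives

$$
\langle Y^h;Y^f\rangle_M=\langle h_1;f_1\rangle_M+(M-1)\langle h_1;f_2\rangle_M .
$$

Comparison with (A.2) yields the third limit in (3.3).
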